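\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{unremark}{Remark}
\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}\def\T{{\mathbb T}}
\def\sing{{\mathcal V}_1}\def\exc{{\mathcal C}}\def\ee{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\newcommand{\pf}[1][Proof]{\par\smallskip\noindent{\sc #1:} }

\begin{document}

\begin{center}
{\large\bf The feasible region of a quantum random walk}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT:}
We prove that for every finite-range, translation invariant quantum random walk on $\Z^2$, the set of velocities at which amplitudes fail to decay exponentially is exactly the closure of the image of the logarithmic Gauss map. Nothing is assumed about the singularities of the pole variety, and the image need not be convex. The corresponding statement on $\Z^3$ is false: we give a walk with eight chiralities whose amplitudes decay only polynomially on an open set of velocities that the Gauss map misses. We also prove, for every walk in every dimension $d$, that the stationary phase formula for the amplitudes at time $n$ holds with error $O(n^{-d/2-1})$ at all velocities outside an algebraic hypersurface.

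\section{Introduction}

\subsection{Overview}

A quantum random walk (QRW) on $\Z^d$ is a unitary operator on $\ell^2(\Z^d)\otimes\C^k$ that commutes with translations and moves the particle a bounded distance. Let $A_n(r)$ be the $k\times k$ matrix of amplitudes for a displacement $r$ in $n$ steps. The \emph{feasible region} $\Xi$ is the set of velocities $r/n$ near which $A_n(r)$ does not decay exponentially. Baryshnikov, Brady, Bressler and Pemantle~\cite{BBBP} described this region by means of the logarithmic Gauss map on the pole variety of the spacetime generating function. We write $\Gamma$ for the closure of the image of this map. In physical terms, $\Gamma$ is the closure of the set of group velocities. The question we address is whether $\Xi=\Gamma$ for every walk.

The inclusion $\Gamma\subseteq\Xi$ follows from the weak limit theorem~\cite{GJS,Sako}. What is known about the other inclusion depends on either smoothness or convexity. Theorems~4.2, 4.7 and~4.9 of~\cite{BBBP} concern three families of nearest neighbor walks on $\Z^2$. They give decay faster than any power outside $\Gamma$, and an asymptotic formula with error $O(n^{-3/2})$ inside. The general theorems behind them require the pole variety to be smooth on the unit torus, or to have finitely many cone points with projectively smooth tangent cones. In the latter case the error is $o(n^{-d/2})$~\cite[Theorem~3.5]{BBBP}. Exponential decay outside $\Gamma$ in the smooth case is recorded in~\cite[Theorem~2.2]{BGPP}. The two-dimensional Hadamard walk, which has quadratic cone points and whose feasible region is a disk, is treated in~\cite{BP}. The obstacle posed by nonsmooth eigenvalues is also noted in~\cite{KK}.

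For arbitrary walks, the strongest result we know is the exponential tail bound of Cedzich, Joye, Werner and Werner~\cite{CJWW}. Their rate function is convex and vanishes on the convex hull of $\Gamma$. As they point out in their Section~4.1, it gives no rate at velocities between $\Gamma$ and its convex hull.

\subsection{Methods}

A singular point of the pole variety can contribute a polynomially decaying term at velocities that the Gauss map does not attain near that point. This is the phenomenon of conical refraction. A proof that $\Xi=\Gamma$ must therefore use some global information, and ours uses a winding number.

Let $d=2$ and $v\notin\Gamma$. The difference between the group velocity and $v$ never vanishes, so its winding numbers around the singular points sum to zero. We show that each of them counts the nonreal roots of a certain equation. Hence each is zero, and all the roots are real. Reality of the roots is a form of Petrovsky's condition for a lacuna~\cite{ABG}. We prove that it makes the contribution of the singular point exponentially small, however degenerate that point is. Lacunas were used for coefficient asymptotics in~\cite{BMP}, which treats quadratic singularities in an even number, at least four, of variables. Here the generating function has three variables and the singularity is arbitrary.

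For the asymptotic formula we use a dyadic decomposition near the singular set, as in the argument of Gressman in~\cite[Lemma~3.4]{BBBP}. We apply it to Hermitian matrices rather than to their eigenvalues, which removes the need for hypotheses on the singularities.

\subsection{Results}

We prove three things.
\begin{enumerate}
\item For every QRW with $d\le2$, the feasible region equals $\Gamma$ (Theorem~\ref{th:shape}). Thus the total probability of all velocities at distance at least $\ee$ from $\Gamma$ is exponentially small.
\item For every QRW in every dimension, the amplitudes are given by the sum over preimages under the Gauss map, with error $O(n^{-d/2-1})$, locally uniformly off an explicit set of velocities of dimension at most $d-1$ (Theorem~\ref{th:asym}). When $d=2$, one need exclude only the critical values of the Gauss map and its limiting values at singular points (Theorem~\ref{th:asym2}).
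\item There is a QRW on $\Z^3$, of the form considered in~\cite{BBBP}, for which $\Xi\setminus\Gamma$ has nonempty interior (Theorem~\ref{th:three}). Hence the identity $\Xi=\Gamma$ holds for all walks on $\Z^d$ if and only if $d\le2$.
\end{enumerate}
For $d\ge3$ we do not determine $\Xi$ exactly. Theorem~\ref{th:bounds} gives inner and outer bounds.

\subsection{Summary}

Section~\ref{sec:prelim} collects facts about walks, their eigenvalues, and oscillating matrix integrals. Section~\ref{sec:general} contains the results valid in all dimensions. Section~\ref{sec:two} treats the plane, and Section~\ref{sec:three} gives the three-dimensional example.

\subsection{Table of notation}

\begin{tabular}{lll}
Notation & Meaning & Location\\ \hline
$W$, $A_n(r)$ & symbol of the walk, amplitudes & Equation~\eqref{eq:amp}\\
$\Xi$ & feasible region & Section~\ref{ss:qrw}\\
$\sing$ & part of the pole variety on the unit torus & Section~\ref{ss:qrw}\\
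$H_p$, $H_{p,v}$, $\mu$ & block at $p$, normalized block, their size & Equations~\eqref{eq:block}, \eqref{eq:normalized}\\
$\Gamma$ & closure of the image of the Gauss map & Section~\ref{ss:sheets}\\
$\Sigma$ & a set lying under all singular points & Lemma~\ref{lem:codim}\\
$V_p$, $K_p$ & derivative of $H_p$, local velocity set & Section~\ref{ss:sheets}\\
$\exc$, $\exc_0$ & exceptional velocities & Sections~\ref{ss:asym}, \ref{ss:asym2}
\end{tabular}

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum random walks}\label{ss:qrw}

Let $\T^d:=(\R/2\pi\Z)^d$. A QRW is specified by its symbol $W(\theta)$, a $k\times k$ matrix of trigonometric polynomials that is unitary for each $\theta\in\T^d$. The walks of~\cite{BBBP} have $W=MU$, where $U$ is a constant unitary matrix and $M$ is diagonal, with entries $e^{ir\cdot\theta}$ as $r$ ranges over a set of $k$ steps. The amplitudes are
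\begin{equation}\label{eq:amp}
A_n(r)=(2\pi)^{-d}\int_{\T^d}W(\theta)^n e^{-ir\cdot\theta}\,d\theta .
\end{equation}
By definition, $v\in\R^d$ lies outside the \textbf{feasible region} $\Xi$ if there are a neighborhood $N$ of $v$ and constants $C,\gamma>0$ such that $\|A_n(r)\|\le Ce^{-\gamma n}$ whenever $r/n\in N$. Throughout, $C$ and $\gamma$ denote positive constants that may change from line to line.

The spacetime generating function is $(I-zW)^{-1}$. Setting $z=e^{-is}$ identifies its poles on the unit torus with
$$\sing:=\{(\theta,s)\in\T^{d+1}: e^{is}\text{ is an eigenvalue of }W(\theta)\}.$$

\subsection{Blocks, sheets and velocities}\label{ss:sheets}

Fix $\theta_0$. The Riesz projections onto the clusters of eigenvalues of $W(\theta)$ near the distinct eigenvalues of $W(\theta_0)$ are real analytic in $\theta$~\cite[Chapter~II]{Kato}. Choosing analytic orthonormal frames for their ranges gives, near $\theta_0$,
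\begin{equation}\label{eq:block}
W(\theta)=\sum_p Q_p(\theta)\,e^{iH_p(\theta)}\,Q_p(\theta)^* .
\end{equation}
The sum is over the points $p=(\theta_0,s_0)$ of $\sing$. The \textbf{block} $H_p$ is a real analytic Hermitian matrix with $H_p(\theta_0)=s_0I$. Its size $\mu$ is the multiplicity of $e^{is_0}$. Analytic families of Hermitian matrices split into blocks in the same way. For a velocity $v$, the \textbf{normalized block} is
\begin{equation}\label{eq:normalized}
H_{p,v}(\theta):=H_p(\theta_0+\theta)-(s_0+v\cdot\theta)I .
\end{equation}
With $v=r/n$, each entry of the integrand in~\eqref{eq:amp} is locally a finite sum of entries of matrices $q\,e^{inH_{p,v}}$, multiplied by constants of modulus one. The scalar functions $q$ are analytic and do not depend on $n$ or $v$.

Call $p$ \textbf{regular} if $H_p=\sum_j\omega_jP_j$ near $\theta_0$, where the $\omega_j$ are distinct real analytic functions and the $P_j$ are nonzero, real analytic, orthogonal projections summing to $I$. Otherwise call $p$ \textbf{singular}. The graphs of the $\omega_j$ are the \textbf{sheets} through $p$, and the vectors $\nabla\omega_j(\theta_0)$ are their \textbf{velocities}. We identify $P_j$ with $Q_pP_jQ_p^*$. Let $\Gamma$ be the closure of the set of velocities at regular points. Where $\det(I-zW)$ has nonzero gradient there is one sheet, and its velocity is the logarithmic Gauss map of~\cite{BBBP} in affine coordinates.

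The next lemma is a simple case of results in~\cite{KP,PR}.

\begin{lem}\label{lem:codim}
There is a real algebraic set $\Sigma\subseteq\T^d$ of dimension at most $d-2$ such that every point of $\sing$ not lying over $\Sigma$ is regular. In particular, $\Sigma$ is empty if $d=1$ and finite if $d=2$.
\end{lem}

\pf Let $\Delta(\theta)$ be the discriminant in $\zeta$ of the squarefree part of $\det(\zeta-W(\theta))$. It is a nonzero trigonometric polynomial. The reduced complex hypersurface $D$ defined by $\Delta(\theta)\overline{\Delta(\bar\theta)}=0$ is invariant under conjugation. Let $\Sigma$ be the set of real points of its singular locus.

Off $D$, the distinct eigenvalues $\zeta_j$ and the projections $P_j=\prod_{i\ne j}(W-\zeta_i)/(\zeta_j-\zeta_i)$ are analytic. Near a real point of $D$ outside $\Sigma$, take real analytic coordinates $(y,t)$ with $D=\{t=0\}$. The eigenvalues are bounded and are unramified off $D$. Hence for some $N$ each has the form $e^{i\omega}$, with $\omega=\sum_m c_m(y)\tau^m$ and $\tau^N=t$. Now $\omega$ is real whenever $y$ and $\tau^N$ are real. Taking $\tau\in\R$ and then $\tau\in e^{i\pi/N}\R$ shows that $c_m=0$ unless $N$ divides $m$. So the eigenvalues are analytic in $(y,t)$. The $P_j$ are then meromorphic with poles only on $t=0$. They are bounded for real $(y,t)$, so they have no poles. \qed

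\medskip
If $\lambda$ is an analytic eigenvalue of an analytic Hermitian family $H$, and $u$ is a unit vector in the range of the corresponding analytic projection, then
\begin{equation}\label{eq:HF}
\nabla\lambda=\langle u,(\nabla H)u\rangle .
\end{equation}
If $H(0)=0$, then $\theta\cdot\nabla H=H+O(|\theta|^2)$. This gives an approximate Euler identity, with a constant depending only on $H$:
\begin{equation}\label{eq:euler}
\theta\cdot\nabla\lambda(\theta)=\lambda(\theta)+O(|\theta|^2).
\end{equation}

Let $V_p(\xi):=\xi\cdot\nabla H_p(\theta_0)$. For a subspace $X\subseteq\C^\mu$, let $K_p(X)$ be the convex hull of the vectors $\langle u,\nabla H_p(\theta_0)u\rangle$ with $u\in X$ and $|u|=1$. Put $K_p:=K_p(\C^\mu)$; this is the analogue of the local propagation cone of~\cite{ABG}. By separation of convex sets,
\begin{equation}\label{eq:sep}
v\notin K_p(X)\iff V_p(\xi)-(v\cdot\xi)I\text{ is positive definite on $X$ for some $\xi$.}
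\end{equation}

\begin{pr}\label{pr:weak}
$\Gamma\subseteq\Xi$.
\end{pr}

\pf This is the weak limit theorem~\cite{GJS,Sako,CJWW}, whose proof we recall. The measure with mass $\tr A_n(r)^*A_n(r)$ at $r/n$ has characteristic function
$$(2\pi)^{-d}\int_{\T^d}\tr\big(W(\theta)^{-n}W(\theta+\xi/n)^n\big)\,d\theta .$$
Off $\Sigma$ the integrand converges boundedly to $\sum_j\rank(P_j)e^{i\xi\cdot\nabla\omega_j(\theta)}$. So the measures converge weakly to a measure with support $\Gamma$. \qed

\subsection{Oscillating integrals}

By Rellich's theorem~\cite[Section~II.6]{Kato}, an analytic Hermitian family of one real variable has analytic eigenvalue branches and eigenprojections. Their higher derivatives cannot be bounded in terms of the family. The point of the next lemma is that its constant does not involve them.

\begin{lem}[monotone eigenvalues]\label{lem:mono}
Let $K(\tau)$ be a $\mu\times\mu$ matrix, holomorphic with $\|K\|\le M$ for $|\tau|<3$ and Hermitian for real $\tau$. Suppose that its analytic eigenvalue branches satisfy $|\ell_j'|\ge c>0$ on $[-2,2]$. Then for smooth $a$ supported in $[-1,1]$, every $N$, and $t\ge1$,
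$$\Big\|\int a(\tau)e^{itK(\tau)}\,d\tau\Big\|\le Ct^{-N},$$
where $C$ depends only on $\mu,M,c,N$ and bounds for finitely many derivatives of $a$.
\end{lem}

\pf Fix a real $\sigma$ with $|\sigma|\le M+1$. Let $\tau_1,\dots,\tau_m$ be the zeros of $\det(K-\sigma)$ in $[-2,2]$, with multiplicity. Each of the $\mu$ branches supplies at most one. The function
$$f(\tau):=\det(K(\tau)-\sigma)\Big/\prod_i(\tau-\tau_i)$$
is bounded on $|\tau|\le5/2$ in terms of $\mu$ and $M$, by the maximum principle. On $[-1,1]$, a branch that takes the value $\sigma$ at $\tau_i$ satisfies $|\ell_j-\sigma|\ge c|\tau-\tau_i|$. A branch that omits $\sigma$ on $[-2,2]$ satisfies $|\ell_j-\sigma|\ge c$. Thus $|f|\ge c^\mu$ on $[-1,1]$. It follows that $|f|\ge c^\mu/2$ on a rectangle $[-1,1]+i[-h,h]$, with $h=h(\mu,M,c)\le1$. On this rectangle Cramer's rule gives $\|(\sigma-K(\tau))^{-1}\|\le C|\im\tau|^{-\mu}$.

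For nonreal $\tau$ in the rectangle define
$$E(\tau):=\frac1{2\pi i}\oint e^{it\sigma}(\sigma-K(\tau))^{-1}\,d\sigma ,$$
where the contour bounds the upper half of the disk $|\sigma|\le M+1$. This is holomorphic in $\tau$. Integrating by parts $N$ times gives $\|E(\tau)\|\le Ct^{-N}|\im\tau|^{-J}$, where $J:=\mu(N+1)$. Near the real axis, $\im\ell_j(\tau)$ has the sign of $\ell_j'\cdot\im\tau$. So $E$ has boundary value $\sum_{\ell_j'>0}e^{it\ell_j}P_j$ from above and $\sum_{\ell_j'<0}e^{it\ell_j}P_j$ from below. These add up to $e^{itK}$.

Extend $a$ by $\tilde a(x+i\eta):=\beta(\eta)\sum_{j\le J}a^{(j)}(x)(i\eta)^j/j!$, where $\beta$ is smooth, supported in $(-h,h)$, and equal to $1$ near $0$. Then $\bar\partial\tilde a=O(|\eta|^J)$. Stokes' theorem on each half of the rectangle bounds the integral by $2\iint|\bar\partial\tilde a|\,\|E\|\le Ct^{-N}$. \qed

\medskip
Now let $K_b(z)$ be Hermitian and real analytic in $(z,b)$ near $Z\times\{b_0\}$, where $Z$ is a compact subset of a Euclidean space. The parameter $b$ may be restricted to a given set. Call the family \textbf{nonstationary} on $Z$ if the following holds for every $z_0\in Z$ and every eigenvalue $\sigma_0$ of $K_{b_0}(z_0)$. There are a direction $\xi$ and a $c>0$ such that, along lines parallel to $\xi$, every analytic eigenvalue branch $\ell$ of $K_b$ has $|\ell'|\ge c$ wherever $(z,b,\ell)$ is sufficiently near $(z_0,b_0,\sigma_0)$. By~\eqref{eq:HF}, this condition holds at $(z_0,\sigma_0)$ if $\xi\cdot\nabla K_{b_0}(z_0)$ is definite on the $\sigma_0$-eigenspace.

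\begin{cor}\label{cor:nonstat}
If the family is nonstationary on $Z$, then $\int a(z)e^{itK_b(z)}dz=O(t^{-N})$ for every $N$. The estimate is uniform over allowed $b$ near $b_0$, and over $a$ supported in $Z$ and bounded in $C^\infty$.
\end{cor}

\pf By a partition of unity we may assume that $a$ is supported near one point $z_0$. Split $K_b(z)$ into blocks near $(z_0,b_0)$. Apply Lemma~\ref{lem:mono}, after a fixed rescaling, to each block on each line parallel to its direction $\xi$. \qed

\section{Results in every dimension}\label{sec:general}

\subsection{Asymptotics of the amplitudes}\label{ss:asym}

We use standard facts about semialgebraic sets~\cite{BCR}, with the torus embedded by sines and cosines. Partition the part of $\sing$ over $\Sigma$ into finitely many semialgebraic analytic manifolds, called \textbf{strata}, on each of which the multiplicity $\mu$ is constant. If $p$ lies in a stratum $S$, then $H_p(\theta)=sI$ for all $(\theta,s)\in S$ near $p$. So $S$ is locally the graph of $\mu^{-1}\tr H_p$ over a submanifold $\bar S\subseteq\Sigma$. For $\xi$ tangent to $\bar S$, the matrix $V_p(\xi)$ is the scalar $ds(\xi)$. Consequently,
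\begin{equation}\label{eq:crit}
v\in K_p\ \Longrightarrow\ p\text{ is a critical point of $s-v\cdot\theta$ on }S .
\end{equation}

Let $\exc$ be the closure of the set of $v$ satisfying one of the following conditions.
\begin{enumerate}
\item[(i)] $v=\nabla\omega(\theta)$ and $\det\nabla^2\omega(\theta)=0$ for some sheet $\omega$ and some $\theta\notin\Sigma$.
\item[(ii)] $s-v\cdot\theta$ has a degenerate critical point on some stratum.
\item[(iii)] $v\in K_p(X)$, where $p$ lies in a stratum $S$, and $X$ is an eigenspace of $V_p(\xi)$ for some $\xi$ not tangent to $\bar S$.
\end{enumerate}
At a regular point we have $V_p(\xi)=\sum_j(\xi\cdot\nabla\omega_j)P_j$. So every velocity at a regular point over $\Sigma$ satisfies~(iii).

\begin{thm}\label{th:asym}
For every QRW on $\Z^d$, the set $\exc$ is semialgebraic of dimension at most $d-1$. Uniformly as $r/n$ ranges over a compact subset of $\R^d\setminus\exc$,
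\begin{equation}\label{eq:asym}
A_n(r)=(2\pi n)^{-d/2}\sum_{\nabla\omega(\theta)=r/n}
\frac{e^{i(n\omega(\theta)-r\cdot\theta)}\,e^{i\pi\operatorname{sgn}\nabla^2\omega(\theta)/4}}{|\det\nabla^2\omega(\theta)|^{1/2}}\,P(\theta)
+O(n^{-d/2-1}).
\end{equation}
The sum is finite and runs over the regular points of $\sing$ and the sheets through them having velocity $r/n$. Here $P$ is the projection belonging to the sheet, and $\operatorname{sgn}$ denotes signature.
\end{thm}

The determinant in~\eqref{eq:asym} is $(1+|r/n|^2)^{(d+2)/2}$ times the Gaussian curvature of the sheet. The error has the order of the second term in the ordinary stationary phase expansion. The singular set is handled by the following lemma.

\begin{lem}\label{lem:dyadic}
Let $(y,z)\in\R^m\times\R^{d-m}$ be analytic coordinates centered at $\theta=0$ in which
$$H_{p,v}=h(y,v)I+B(y,z,v),\qquad B(y,0,v)=0 .$$
Suppose that $m=0$ or that $h(\cdot,v_0)$ has a nondegenerate critical point at $0$. Suppose also that the family $B^\ee(z):=B(y,\ee z,v)/\ee$, with parameters $(\ee,y,v)$ near $(0,0,v_0)$ and $\ee>0$, is nonstationary on the annulus $1/2\le|z|\le2$. Then for smooth $a$ supported sufficiently near $0$,
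$$\int a\,e^{inH_{p,v}}\,d\theta=O(n^{-d+m/2})$$
uniformly for $v$ near $v_0$. For such $v$, no sheet of the block has velocity $v$ at a point near $0$ with $z\ne0$.
\end{lem}

\pf Note that $B^\ee$ is analytic at $\ee=0$. The last assertion is immediate from nonstationarity and compactness of the annulus.

Absorb the Jacobian into $a$, and write the integral as $\int e^{inh}b_n(y)\,dy$ with $b_n:=\int a\,e^{inB}dz$. Take a partition of unity $1=\psi_0(nz)+\sum_{j\ge1}\psi(nz/2^j)$, with $\psi_0$ compactly supported and $\psi$ supported in the annulus. With $\ee=2^j/n$, the $j$th piece of $b_n$ is $\ee^{d-m}F_j(y)$, where
$$F_j(y):=\int\psi(z)\,a(y,\ee z)\,e^{i2^jB^\ee(z)}\,dz$$
and $\psi$ is replaced by $\psi_0$ when $j=0$. Only small $\ee$ occur.

By Corollary~\ref{cor:nonstat}, $F_j=O(2^{-jN})$ for every $N$. Since $B^\ee$ is Hermitian, Duhamel's formula bounds the $y$-derivatives of $F_j$ of order $l$ by $O(2^{jl})$. The interpolation inequality $\|D^lF\|_\infty^2\le C\|F\|_\infty\|D^{2l}F\|_\infty$ then shows that every derivative of $F_j$ is $O(2^{-jN})$ for every $N$. Summing over $j$, we find that $b_n$ and each of its derivatives are $O(n^{-(d-m)})$. Stationary phase in $y$~\cite[Theorems~7.7.5 and~7.7.6]{Hor} supplies a further factor $n^{-m/2}$. \qed

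\pf[Proof of Theorem~\ref{th:asym}] The three conditions define semialgebraic sets. For~(i), note that the set of 2-jets of sheets over $\T^d\setminus\Sigma$ is the relative closure of the set of those over $\{\Delta\ne0\}$, and the latter are given by implicit differentiation.

The set~(i) is null by Sard's theorem. So is~(ii), because subtracting almost any linear function from a smooth function on a submanifold of Euclidean space gives a Morse function~\cite[Section~1.7]{GP}.

For~(iii), fix $p$ in a stratum of dimension $m$, and let $Y$ be a complement to the tangent space of $\bar S$. By~\eqref{eq:crit}, a vector $v\in K_p$ is determined by the linear function $\xi\mapsto v\cdot\xi$ on $Y$. Stratify the set
$$\{(\xi,\sigma):\xi\in Y\setminus\{0\},\ \sigma\text{ is an eigenvalue of }V_p(\xi)\}$$
by multiplicity, as above. Suppose that $v\in K_p(X)$, where $X$ is the eigenspace at $(\xi,\sigma)$. Then $X$ is the eigenspace at every point of the ray through $(\xi,\sigma)$. By the argument for~\eqref{eq:crit}, every point of this ray is critical for $\sigma-v\cdot\xi$ on its stratum. Some stratum contains a segment of the ray, and the critical points on this segment are degenerate. By the fact just quoted, such $v$ form a set of dimension at most $d-m-1$. Letting $p$ vary, the set~(iii) has dimension at most $d-1$. Taking the closure does not raise the dimension.

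Now fix $v_0\notin\exc$. It suffices to prove~\eqref{eq:asym} for $v=r/n$ near $v_0$. By a partition of unity, we may treat the blocks near a single point $\theta_0$. If $\theta_0\notin\Sigma$, then each sheet either has velocity different from $v_0$ at $\theta_0$ or has a nondegenerate Hessian there. Scalar stationary phase gives the terms of~\eqref{eq:asym}, weighted by the cutoff, with the stated error.

If $\theta_0\in\Sigma$, we must show that each $p$ over $\theta_0$ contributes $O(n^{-d/2-1})$, and that no term of~\eqref{eq:asym} comes from near $p$. If $v_0\notin K_p$, both facts follow from~\eqref{eq:sep} and Corollary~\ref{cor:nonstat}. If $v_0\in K_p$, choose coordinates in which $\bar S=\{z=0\}$. The block then has the form required in Lemma~\ref{lem:dyadic}. By~\eqref{eq:crit}, $h(\cdot,v_0)$ is critical at $0$, and the critical point is nondegenerate because~(ii) fails.

At $(\ee,y,v)=(0,0,v_0)$ we have $B^0(z)=V_p(\xi_z)-(v_0\cdot\xi_z)I$, where $z\mapsto\xi_z$ is a linear parametrization of a complement to the tangent space of $\bar S$. Let $X$ be an eigenspace of $B^0(z)$ with $z\neq0$. Because~(iii) fails,~\eqref{eq:sep} provides a vector $\xi$ for which $V_p(\xi)-(v_0\cdot\xi)I$ is positive definite on $X$. This matrix vanishes for tangent vectors, so we may take $\xi$ in the complement. Hence $B^\ee$ is nonstationary. Since $m\le d-2$, Lemma~\ref{lem:dyadic} bounds the contribution by $O(n^{-d/2-1})$. It also excludes terms of~\eqref{eq:asym} with $z\ne0$. Terms with $z=0$ are excluded because $v\notin\exc$. \qed

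\subsection{Points whose contribution is exponentially small}

Smooth cutoffs do not preserve exponential decay, so we localize with Gaussians, as in the theory of the analytic wave front set~\cite{Sj}. Say that $p\in\sing$ is \textbf{negligible} for $v_0$ if for every function $q$ analytic near $0$ there is a small neighborhood $B$ of $0$ such that
\begin{equation}\label{eq:negl}
\Big\|\int_B g_n(\theta)\,e^{inH_{p,v_0}(\theta)}\,d\theta\Big\|\le Ce^{-\gamma n},\qquad
g_n(\theta):=q(\theta)\exp\Big(-\frac n2\sum_a(\theta_a-y_a)^2-inw\cdot\theta\Big),
\end{equation}
uniformly for all sufficiently small $y,w\in\R^d$. The choice of $B$ does not matter, because $g_n$ is exponentially small at real points outside any neighborhood of $0$ once $y$ is small enough.

\begin{lem}\label{lem:local}
If every point of $\sing$ is negligible for $v_0$, then $v_0\notin\Xi$.
\end{lem}

\pf By periodicity,
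$$A_n(r)=(2\pi)^{-d}\Big(\frac n{2\pi}\Big)^{d/2}\int_{[0,2\pi]^d}\int_{\R^d}e^{-n|\theta-y|^2/2}\,W(\theta)^ne^{-ir\cdot\theta}\,d\theta\,dy .$$
By~\eqref{eq:block} and~\eqref{eq:negl}, the inner integral is exponentially small when $y$ is near any given $\theta_0$ and $w=r/n-v_0$ is small. Finitely many such neighborhoods cover the cube. \qed

\begin{lem}\label{lem:easy}
The point $p$ is negligible for $v_0$ if $v_0\notin K_p$. It is also negligible if it is regular and no sheet has velocity $v_0$ at $p$.
\end{lem}

\pf Let $H=H_{p,v_0}$. In the first case,~\eqref{eq:sep} lets us rotate coordinates so that $\partial_1H(0)\ge2cI$ with $c>0$. For $\theta$ in a small cube $B$ and $0\le\eta\le\eta_0$, the matrix $(H-H^*)/2i$ at the point $\theta+(i\eta,0,\dots,0)$ is at least $c\eta I$. Hence $\|e^{inH}\|\le e^{-cn\eta}$ there. If $\eta_0,|w|\le c/2$, the integrand of~\eqref{eq:negl} at this point has norm at most $C\exp(-n|\theta-y|^2/2-cn\eta/4)$. Replace the interval of integration in $\theta_1$ by the other three sides of a rectangle of height $\eta_0$. The bound is exponentially small on each of them. In the second case, apply the same argument to each sheet. \qed

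\medskip
These two lemmas and Proposition~\ref{pr:weak} give the following bounds.

\begin{thm}\label{th:bounds}
For every QRW on $\Z^d$,
$$\Gamma\ \subseteq\ \Xi\ \subseteq\ \Gamma\cup\bigcup_{p\ \mathrm{singular}}K_p .$$
\end{thm}

\section{Two-dimensional quantum random walks}\label{sec:two}

\subsection{The shape theorem}

\begin{thm}\label{th:shape}
For every QRW on $\Z$ or $\Z^2$ we have $\Xi=\Gamma$. In particular, for every $\ee>0$ there are $C,\gamma>0$ such that for all $n\geq 1$,
$$\sum_{r\,:\,\operatorname{dist}(r/n,\Gamma)\ge\ee}\|A_n(r)\|^2\le Ce^{-\gamma n}.$$
\end{thm}

The second statement follows from the first by compactness, since $A_n(r)=0$ unless $|r|\le Cn$. The case $d=1$ is contained in Theorem~\ref{th:bounds}, as there are no singular points.

Let $d=2$. Fix $v_0\notin\Gamma$ and a point $p$ over $\Sigma$. Let $H:=H_{p,v_0}$, and let $L(\theta)=\theta_1L_1+\theta_2L_2$ be its linear part. The matrix $H^\ee(\theta):=H(\ee\theta)/\ee$ is holomorphic in $(\ee,\theta)$ as long as $\ee\theta$ is small, and $H^0=L$. On a punctured real neighborhood of $0$, the eigenvalues $\lambda_1,\dots,\lambda_\mu$ of $H$, listed with multiplicity, are locally analytic. They satisfy
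\begin{equation}\label{eq:gap}
|\nabla\lambda_j|\ge c_0:=\operatorname{dist}(v_0,\Gamma)>0 .
\end{equation}
We make three preliminary observations.

First, $\det L$ is not identically zero. Suppose otherwise, and choose $\xi\ne0$ at which the rank of $L$ is maximal. Near $\xi$ the kernels of $L$ form a smooth bundle. Differentiating $Lu=0$ along a section gives $\langle u,L_1u\rangle=\langle u,L_2u\rangle=0$ for all $u\in\ker L(\xi)$. As $\ee\to0$, some eigenvalue of $H^\ee(\xi)$ tends to $0$, and its unit eigenvectors approach $\ker L(\xi)$. By~\eqref{eq:HF} this contradicts~\eqref{eq:gap}. After a rotation we may therefore assume that $L_1$ is invertible.

Second, $H(\theta)-s=\theta_1L_1+O(|\theta_2|+|s|+|\theta_1|^2)$. So there is a $\Lambda\ge1$ such that, for small complex $\theta$ and $s$,
\begin{equation}\label{eq:inv}
\|(H(\theta)-s)^{-1}\|\le C/|\theta_1|\qquad\text{if }\theta_1\ne0\text{ and }|\theta_1|\ge\Lambda\max(|\theta_2|,|s|).
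\end{equation}
The same holds for $L$. Deforming $H-s$ linearly to $\theta_1L_1$ shows that, if $|\theta_2|,|s|\le\delta$ and $\delta$ is small, then $\det(H-s)$ has exactly $\mu$ zeros in the disk $|\theta_1|<\Lambda\delta$.

Third, when $|\theta_1|\le\Lambda|\theta_2|$, identity~\eqref{eq:euler} gives $|\partial_2\lambda_j|\le\Lambda|\partial_1\lambda_j|+|\lambda_j/\theta_2|+O(|\theta|)$. By~\eqref{eq:gap} there is a $c\in(0,1/2]$ such that, for small real $\theta\ne0$,
\begin{equation}\label{eq:slope}
|\partial_1\lambda_j|\ge c\qquad\text{if }|\theta_1|\le\Lambda|\theta_2|\text{ and }|\lambda_j|\le c|\theta_2| .
\end{equation}

For small real $t\ne0$, let $Z(t)$ be the number of \emph{real} zeros of $\det H(\cdot,t)$ with $|\theta_1|<\Lambda|t|$, counted with multiplicity. Then $Z(t)\le\mu$. By~\eqref{eq:slope}, $Z(t)$ is also the number of pairs $(\theta_1,j)$ in this range with $\lambda_j(\theta_1,t)=0$. Let $B_\delta:=[-\Lambda\delta,\Lambda\delta]\times[-\delta,\delta]$. The theorem rests on three lemmas.

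\begin{lem}[winding number]\label{lem:wind}
The winding number around $0$ of $\Theta_p:=\prod_{j=1}^\mu(\partial_1\lambda_j+i\partial_2\lambda_j)$ equals $\mu-\frac12(Z(t)+Z(-t))$ for every small $t>0$.
\end{lem}

\begin{lem}[continuation]\label{lem:cont}
Suppose that $Z(t)=\mu$ for all small $t\ne0$. There is a constant $M$ such that the following holds for every small $\delta>0$. If $g$ is holomorphic with $|g|\le1$ on the closed polydisk of radius $M\delta$, then
$$R_g(s):=\int_{B_\delta}g(\theta)(H(\theta)-s)^{-1}\,d\theta$$
continues holomorphically to the disk $|s|<c\delta/4$ from each of the half-planes $\pm\im s>0$. The continuations $R_g^\pm$ are bounded by a constant independent of $g$.
\end{lem}

\begin{lem}[lacuna]\label{lem:lacuna}
If $Z(t)=\mu$ for all small $t\ne0$, then $p$ is negligible for $v_0$.
\end{lem}

\pf[Proof of Theorem~\ref{th:shape}] Identify $\R^2$ with $\C$. For $\theta\notin\Sigma$, let $\Theta(\theta)$ be the product of the complex numbers $\nabla\omega(\theta)-v_0$ over all sheets above $\theta$, each repeated according to the rank of its projection. This is a continuous, nowhere vanishing function on $\T^2\setminus\Sigma$. Small circles around the points of $\Sigma$ together bound the rest of the torus, so the winding numbers of $\Theta$ around them sum to zero.

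Near a point of $\Sigma$, the function $\Theta$ is the product of the functions $\Theta_p$ for $p$ above that point, up to a constant factor coming from the rotations. So the winding numbers of all the $\Theta_p$ sum to zero. By Lemma~\ref{lem:wind} each is nonnegative, and hence each is zero. Thus at every $p$ over $\Sigma$ we have $Z(t)=\mu$ for all small $t\ne0$. These points are negligible by Lemma~\ref{lem:lacuna}, and all others are negligible by Lemma~\ref{lem:easy}. Lemma~\ref{lem:local} gives $v_0\notin\Xi$. The reverse inclusion is Proposition~\ref{pr:weak}. \qed

\subsection{Proofs of the lemmas}

\pf[Proof of Lemma~\ref{lem:wind}] Continue the $\mu$ eigenvalues counterclockwise around $\partial B_t$. They return permuted, so they join up into finitely many closed loops. On each loop consider
$$f:=(\theta_1-i\theta_2)(\partial_1\lambda+i\partial_2\lambda)=\theta\cdot\nabla\lambda+i(\theta_1\partial_2\lambda-\theta_2\partial_1\lambda).$$
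The winding number of $\Theta_p$ is $\mu$ plus the sum of the winding numbers of $f$ on these loops. We have $|f|\ge c_0t$, and by~\eqref{eq:euler} the function $\tilde f:=\lambda+i\im f$ differs from $f$ by $O(t^2)$. So we may replace $f$ by $\tilde f$.

The curve $\tilde f$ meets the imaginary axis exactly when $\lambda=0$. By~\eqref{eq:inv} this happens only in the interiors of the horizontal sides, so it happens $Z(t)+Z(-t)$ times in all. At such a point,~\eqref{eq:euler} gives
$$\im f=-\frac{|\theta|^2}{\theta_2}\,\partial_1\lambda+O(t^2).$$
By~\eqref{eq:slope}, this has the sign of $-\theta_2\partial_1\lambda$. That is also the sign of the derivative of $\lambda$ along the path, because the top side is traversed leftward and the bottom side rightward. So $\tilde f$ crosses the positive imaginary axis only from left to right, and the negative imaginary axis only from right to left. All crossings are clockwise, and each contributes $-1/2$ to the total winding number. \qed

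\pf[Proof of Lemma~\ref{lem:cont}] By taking adjoints, it is enough to continue from the upper half-plane. Fix an absolute constant $T>2$ such that, in a half-disk of radius $T$, the arc has harmonic measure at most $1/4$ from every point of modulus at most $2$. Put $M:=\Lambda T$.

For real $t$ and $\im s>0$, with $|t|,|s|\le\delta$, let $S(t,s)$ be the sum of the residues of $g(\theta_1,t)(H(\theta_1,t)-s)^{-1}$ in the upper half of the disk $|\theta_1|<\Lambda\delta$. Close the $\theta_1$-contour in $R_g$ with a semicircle. By~\eqref{eq:inv}, the semicircle contributes a bounded holomorphic function on $|s|<\delta$. It remains to continue
$$J(s):=\int_{-\delta}^\delta S(t,s)\,dt .$$

Let $D^\pm$ be the upper and lower halves of the disk $|\tau|<\Lambda$. For real $t$ with $0<|t|\le T\delta$, and nonreal $\sigma$ with $|\sigma|\le1$, define
\begin{equation}\label{eq:Phi}
\Phi(t,\sigma):=\frac1{2\pi i}\oint_{\partial D^\pm}g(t\tau,t)\,(H^t(\tau,1)-\sigma)^{-1}\,d\tau ,
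\end{equation}
where $\pm$ is the sign of $\im\sigma$. The substitution $\theta_1=t\tau$ shows that, for both signs of $t$,
\begin{equation}\label{eq:SPhi}
S(t,s)=\Phi(t,s/t)\qquad\text{if }\im s>0\text{ and }|s|\le|t|\le\delta .
\end{equation}

\emph{Step 1: for real $t\ne0$, the function $\Phi(t,\cdot)$ is holomorphic across $[-c,c]$.}
The eigenvalues of $H^t(\tau,1)$ are $\ell_j(\tau)=\lambda_j(t\tau,t)/t$, and $\ell_j'=\partial_1\lambda_j$. Let $\sigma\in[-c,c]$. The solutions of $\ell_j(\tau)=\sigma$ in $[-\Lambda,\Lambda]$ are simple by~\eqref{eq:slope}, and they avoid the endpoints by~\eqref{eq:inv}. Their total number is therefore independent of $\sigma$, so it equals $Z(t)=\mu$. They thus account for all the zeros of $\det(H^t(\cdot,1)-\sigma)$ in the complex disk $|\tau|<\Lambda$.

When $\sigma$ moves slightly off the real axis, each solution moves holomorphically. It enters the same half-plane as $\sigma$ exactly when $\ell_j'>0$. So on both sides of the axis, $\Phi$ is the sum of $g(t\tau,t)P_j(\tau)/\ell_j'(\tau)$ over the continuations of the solutions with $\ell_j'>0$, each distinct branch being taken once with its projection $P_j$. This sum is holomorphic in $\sigma$, as claimed.

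Since $H^t$ is Hermitian for real $\tau$, we get $\|\Phi\|\le C/|\im\sigma|$ from~\eqref{eq:inv} and~\eqref{eq:Phi}. On the circle $|\sigma|=c$ we have $|\sigma^2-c^2|=2c|\im\sigma|$. The maximum principle applied to $(\sigma^2-c^2)\Phi$ yields
\begin{equation}\label{eq:Phibound}
\|\Phi(t,\sigma)\|\le C\qquad\text{for }|\sigma|\le9c/10,
\end{equation}
uniformly in $t$ and $g$.

\emph{Step 2: $\Phi$ extends to a bounded holomorphic function of complex $(t,\sigma)$ with $|t|<2\delta$ and $|\sigma|\le c/4$.}
This is the classical Bernstein argument for separately analytic functions. Put $\sigma_0:=ic/10$. When $|\sigma-\sigma_0|\le c/20$, the matrix $L(\tau,1)-\sigma$ is invertible on $\partial D^+$. For these $\sigma$ and small $\delta$, formula~\eqref{eq:Phi} therefore defines a bounded holomorphic function of complex $t$ with $|t|\le T\delta$. Expand it as $\sum_m\phi_m(t)(\sigma-\sigma_0)^m$.

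Cauchy's estimate gives $\|\phi_m\|\le C(20/c)^m$ on the disk $|t|\le T\delta$. By~\eqref{eq:Phibound}, it gives $\|\phi_m\|\le C(5/(4c))^m$ on the real diameter. The two-constants theorem in each half-disk now gives
$$\|\phi_m(t)\|\le C\Big(\frac5{4c}\Big)^m16^{m/4}=C\Big(\frac5{2c}\Big)^m\qquad\text{for }|t|\le2\delta .$$
So the series converges for $|\sigma-\sigma_0|<2c/5$. This open disk contains the closed disk $|\sigma|\le c/4$.

\emph{Step 3: continuation of $J$.}
Put $\kappa:=4/c$, and let $s=i\ee$ with $0<\ee<\delta/\kappa$. Split the integral $J(i\ee)$ at $t=\pm\kappa\ee$. On the two outer intervals,~\eqref{eq:SPhi} shows that the integrand is $\Phi(t,i\ee/t)$. By Step~2, this is a single holomorphic function on the annulus $\kappa\ee\le|t|\le\delta$. Let $\alpha_\rho$ denote the upper semicircle from $-\rho$ to $\rho$. Using Cauchy's theorem on the outer part and rescaling the inner part, we obtain
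\begin{align*}
J(i\ee)={}&\int_{\alpha_\delta}\Phi(t,i\ee/t)\,dt-\ee\int_{\alpha_\kappa}\Phi(\ee t,i/t)\,dt\\
&+\frac{\ee}{2\pi i}\int_{-\kappa}^\kappa\oint_{\partial(\kappa D^+)}g(\ee\tau,\ee t)\,(H^\ee(\tau,t)-i)^{-1}\,d\tau\,dt .
\end{align*}
None of the contours depends on $\ee$. By Step~2, the first two terms are bounded and holomorphic for complex $|\ee|<\delta/\kappa$. In the third, $L(\tau,t)-i$ is invertible on the contour: for real $\tau$ because $L$ is Hermitian, and on the arc by~\eqref{eq:inv}. Since $H^\ee\to L$ uniformly there, the third term is also bounded and holomorphic for $|\ee|<\delta/\kappa$, once $\delta$ is small. By the identity theorem, this continues $J$ to the disk $|s|<c\delta/4$. \qed

\pf[Proof of Lemma~\ref{lem:lacuna}] Put $\rho:=c\delta/12$, with $\delta$ to be chosen. For $g$ holomorphic on the polydisk, define a matrix-valued measure on $\R$ by
$$N_g(E):=\int_{B_\delta}g(\theta)\,\mathbf 1_E(H(\theta))\,d\theta .$$
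Its Stieltjes transform is $R_g$. So on $[-2\rho,2\rho]$ it has the density $\nu_g=(R_g^+-R_g^-)/(2\pi i)$, which is holomorphic for $|s|<3\rho$. We must estimate
$$\int_{B_\delta}g_n\,e^{inH}\,d\theta=\int e^{ins}\,dN_{g_n}(s).$$

We first bound $\nu_{g_n}$ on the real axis. By positivity of the spectral projections, $\|N_g(E)\|$ is at most $\tr N_1(E)$ times the supremum of $|g|$ over those $\theta\in B_\delta$ for which $H(\theta)$ has an eigenvalue in $E$. The density of $N_1$ is bounded on $[-2\rho,2\rho]$. Since $\|H(\theta)\|\le C|\theta|$, an eigenvalue of modulus at least $\rho/2$ forces $|\theta|\ge\rho/(2C)$. At such points $g_n$ is exponentially small, provided $y$ is small compared to $\rho$. Therefore
\begin{equation}\label{eq:real}
\|\nu_{g_n}(s)\|\le C\ \text{ on }[-2\rho,2\rho],\qquad
\|\nu_{g_n}(s)\|\le Ce^{-\gamma n}\ \text{ for real $s$ with }\rho/2\le|s|\le2\rho .
\end{equation}
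For the same reason, the part of the integral with $|s|\ge\rho$ is exponentially small.

Next we bound $\nu_{g_n}$ in the upper half-plane. If $|y|,|w|\le\delta$, then $|g_n|\le Ce^{C_1n\delta^2}$ on the polydisk, where $C_1$ depends only on $M$. By Lemma~\ref{lem:cont}, $\nu_{g_n}$ satisfies a bound of the same form for $|s|\le2\rho$. In the upper half of this disk, the harmonic measure of the arc from a point $s$ with $|s|\le3\rho/2$ is at most $C_2\im s/\rho$, with $C_2$ absolute. The two-constants theorem and the first bound in~\eqref{eq:real} give, for these $s$,
$$\|\nu_{g_n}(s)\|\le C\exp\big(C_1C_2\,n\,\delta^2\im s/\rho\big).$$
Since $\delta^2/\rho=12\delta/c$, we may fix $\delta$ so small that $C_1C_2\delta^2/\rho\le1$.

The function $e^{ins}\nu_{g_n}(s)$ is then bounded, uniformly in $n$, on the upper half-disk of radius $3\rho/2$. By~\eqref{eq:real} it is exponentially small on the two real intervals $\rho/2\le|s|\le3\rho/2$. The harmonic measure of their union is bounded below on the semicircle $\alpha_\rho$. A second use of the two-constants theorem shows that the function is exponentially small on $\alpha_\rho$. Deforming $[-\rho,\rho]$ to $\alpha_\rho$ proves~\eqref{eq:negl}. \qed

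\subsection{Amplitudes inside the feasible region}\label{ss:asym2}

In the plane the exceptional set can be described by the Gauss map alone. Let $\exc_0$ consist of the velocities of sheets at regular points where their curvature vanishes, together with all limits of velocities along sequences of regular points tending to a singular point. This set is closed, and it is contained in $\exc$. Indeed, along a subsequence approaching a singular point $p$ from a limiting direction $\xi$, unit eigenvectors converge to an eigenvector of $V_p(\xi)$. By~\eqref{eq:HF}, the limiting velocity satisfies~(iii).

\begin{thm}\label{th:asym2}
For every QRW on $\Z^2$, formula~\eqref{eq:asym} holds with error $O(n^{-2})$, uniformly as $r/n$ ranges over a compact subset of $\R^2\setminus\exc_0$.
\end{thm}

\pf Fix $v_0\notin\exc_0$. Regular points are handled by scalar stationary phase, as before. At a singular point $p$ we apply Lemma~\ref{lem:dyadic} with $m=0$ and $B^\ee(z)=H_{p,v}(\ee z)/\ee$. It remains to check that this family is nonstationary.

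Let $\sigma_0$ be an eigenvalue of $B^0(z_0)$. If $\sigma_0\ne0$, the derivative of $B^0$ along the vector $z_0$ equals $\sigma_0I$ on the eigenspace, so it is definite there. Suppose $\sigma_0=0$. Because $v_0$ is not a limiting velocity at $p$, the eigenvalues of $H_{p,v}$ satisfy $|\nabla\lambda|\ge c_0>0$ for small $\theta\ne0$ and $v$ near $v_0$. By~\eqref{eq:euler}, $z\cdot\nabla\lambda(\ee z)=\lambda(\ee z)/\ee+O(\ee)$, which is small for the branches in question. So for $z$ near $z_0$ and small $\ee>0$, their derivative in the direction perpendicular to $z_0$ has modulus at least $c_0/2$. \qed

\section{A three-dimensional walk}\label{sec:three}

Let $G(\alpha):=\operatorname{diag}(e^{i\alpha},e^{-i\alpha})$, and let $h:=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Consider the walk $W=MU$ with
$$M=\begin{pmatrix}G(\theta_1)\otimes G(\theta_3)&0\\0&G(\theta_2)\otimes G(\theta_1)\end{pmatrix},\qquad
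U=\begin{pmatrix}0&h\otimes h\\h\otimes h&0\end{pmatrix}.$$
It has the eight distinct steps $(\pm1,0,\pm1)$ and $(\pm1,\pm1,0)$.

\begin{thm}\label{th:three}
For this walk, every velocity $(0,0,v_3)$ with $0<v_3<1/2$ has a neighborhood that is disjoint from $\Gamma$ and contained in $\Xi$. For each nonempty open subset $N$ of this neighborhood, there is a $c>0$ such that for all large $n$,
$$\max_{r/(2n)\in N}\|A_{2n}(r)\|\ge c\,n^{-3}.$$
\end{thm}

\pf The matrix $W^2$ is block diagonal. Each of its two blocks is similar to
$$\big(G(\theta_1)hG(\theta_2)h\big)\otimes\big(G(\theta_3)hG(\theta_1)h\big).$$
The matrix $G(\alpha)hG(\beta)h$ has determinant $1$ and trace $2\cos\alpha\cos\beta$. Its eigenvalues are therefore $e^{\pm iw(\alpha,\beta)}$, where $w:=\arccos(\cos\alpha\cos\beta)$. So over a dense open set the sheets of $W$ satisfy $2\omega\equiv\pm w(\theta_1,\theta_2)\pm w(\theta_1,\theta_3)$ modulo $2\pi$.

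Differentiating gives $1-(\partial_\alpha w)^2=\sin^2\beta/\sin^2w$, and hence
$$(\partial_\beta w)^2=\cos^2\alpha\,\big(1-(\partial_\alpha w)^2\big).$$
It follows that $2\Gamma$ is contained in the compact set
$$\big\{(a+b,x_2,x_3):\ x_2^2=u(1-a^2),\ x_3^2=u(1-b^2),\ a,b\in[-1,1],\ u\in[0,1]\big\}.$$
A point of this set with first coordinate zero has $|x_2|=|x_3|$. So $(0,0,v_3)\notin\Gamma$.

For the lower bound we pass to a continuum limit at $\theta=0$, in the spirit of the localization theorem of~\cite{ABG}. Let $\phi\in C_c^\infty(\R^3)$, and put $\xi':=(\xi_1,\xi_2)$ and $\xi'':=(\xi_1,\xi_3)$. We have
$$\tr W(\xi/n)^{2n}=8\cos\big(nw(\xi'/n)\big)\cos\big(nw(\xi''/n)\big),$$
and $nw(\xi'/n)\to|\xi'|$. Fourier inversion and dominated convergence give
\begin{equation}\label{eq:limit}
\sum_r\phi(r/n)\tr A_{2n}(r)\ \longrightarrow\ \frac8{(2\pi)^3}\int\hat\phi(\xi)\cos|\xi'|\cos|\xi''|\,d\xi .
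\end{equation}

On $\R^2$, the function $\sin(t|\xi|)/|\xi|$ is the Fourier transform of the wave kernel $k_t(x)=(2\pi)^{-1}(t^2-|x|^2)_+^{-1/2}$. So the limit in~\eqref{eq:limit} is $8\,\partial_{t_1}\partial_{t_2}\int\phi\,E_{t_1,t_2}\,dx$, evaluated at $t_1=t_2=1$, where
$$E_{t_1,t_2}(x):=\int k_{t_1}(x_1-y,x_2)\,k_{t_2}(y,x_3)\,dy .$$
Let $x$ be near $x_*:=(0,0,2v_3)$ and let $(t_1,t_2)$ be near $(1,1)$. Substituting $y=(t_2^2-x_3^2)^{1/2}\cos\alpha$ gives
$$E_{t_1,t_2}(x)=\frac1{4\pi^2}\int_0^\pi\Big(t_1^2-x_2^2-\big(x_1-(t_2^2-x_3^2)^{1/2}\cos\alpha\big)^2\Big)^{-1/2}d\alpha .$$
This is a smooth function of $(t_1,t_2,x)$ there. At $t_1=t_2=1$ and $x=x_*$,
$$\partial_{t_1}\partial_{t_2}E=-\frac3{4\pi^2}\int_0^\pi\frac{\cos^2\alpha\,d\alpha}{\big(1-(1-4v_3^2)\cos^2\alpha\big)^{5/2}}<0 .$$
So the limit in~\eqref{eq:limit} is nonzero for every nonnegative $\phi\not\equiv0$ supported in a certain neighborhood of $x_*$. The sum in~\eqref{eq:limit} has $O(n^3)$ terms. Taking $\phi$ supported in $2N$ proves the lower bound. \qed

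\begin{unremark}
Regarding the eight steps as vectors in $\Z^d$ gives a walk with $\Xi\ne\Gamma$ for every $d\ge3$. So the restriction on the dimension in Theorem~\ref{th:shape} is necessary.
\end{unremark}

\end{document}
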